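# A short proof of the multiple fibration theorems for Seifert 3-orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malech, Mecchia and Seppi determined all Seifert fibrations of the closed orientable 3-orbifolds that are flat, have geometry $\mathbb S^2\times\mathbb R$, or are bad. We give a short proof of their three theorems. In the flat case, a count of rotation axes produces the diffeomorphisms between differently fibred orbifolds. In the other two cases, a 2-orbifold transverse to the fibres is a topological invariant with at most three cone points, and this reduces the problem to comparing one or two of its isometries.

## 1. Introduction

### Notation

Throughout, $\mathcal O$ is a closed, connected, oriented smooth 3-orbifold. A *Seifert fibration* $f:\mathcal O\to B$ over a 2-orbifold is locally a projection $(U\times S^1)/H\to U/H$. Here $U/H$ is a chart of $B$, and $H$ acts diagonally, preserving orientation. Two fibrations are *equivalent* if an orientation-preserving diffeomorphism of their total spaces carries fibres to fibres.

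A fibration has the following invariants.

- At a cone or corner point of order $n$, the rotation of $U$ by $2\pi/n$ acts on $S^1=\mathbb R/\mathbb Z$ as translation by $-m/n$, with $0\le m<n$. The *local invariant* is $m/n$.
- Each boundary circle of the surface underlying $B$ has an invariant $\xi\in\{0,1\}$. If the circle has no corners, then $2-\xi$ singular circles of $\mathcal O$ lie over it.
- There is an Euler number $e\in\mathbb Q$.

The *symbol* of a fibration with $e=0$ is the Conway symbol of $B$, with the numbers $m$ and $\xi$ as subscripts. A star is a boundary circle and $\times$ is a crosscap. Numbers following a star are corners, in cyclic order, and other numbers are cone points. Entries $1_0$ are omitted.

### The theorems

**Theorem 1** ([MMS, Theorem A]). *A flat Seifert orbifold $\mathcal O$ has a unique Seifert fibration up to equivalence, with seven exceptions. These are pairwise non-diffeomorphic, and each line below lists all the fibrations of one of them.*

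| Line | Fibrations |
|---|---|
| 1 | $(2_02_02_02_0)$, $(\ast_0\ast_0)$ |
| 2 | $(2_02_02_12_1)$, $(\ast_1\ast_1)$, $(\ast_0\times)$ |
| 3 | $(2_12_12_12_1)$, $(\times\times)$ |
| 4 | $(2_02_0\ast_0)$, $(\ast_02_12_12_12_1)$ |
| 5 | $(2_02_1\ast_1)$, $(2_1\ast_02_12_1)$ |
| 6 | $(2_12_1\ast_0)$, $(2_02_0\times)$ |
| 7 | $(2_0\ast_02_02_0)$, $(\ast_12_02_02_12_1)$ |

For $c,d\ge1$, let $S(c,d)$ be the sphere with cone points of orders $c$ and $d$ at the poles; a point of order 1 is regular. Use longitude $\theta\in\mathbb R/\mathbb Z$ and latitude $\varphi$ on it. Put
$$X(c,d)=S(c,d)\times\mathbb R/\mathbb Z,\qquad Y(c,d)=X(c,d)\big/\big((\theta,\varphi,t)\sim(-\theta,\varphi,-t)\big).$$
The map $t\mapsto -t$ induces an orientation-reversing diffeomorphism of each, so the choice of orientation on them is immaterial.

**Theorem 2** ([MMS, Theorems B and C]).

1. *The orbifolds $X(c,d)$ and $Y(c,d)$, for $1\le c\le d$, are pairwise non-diffeomorphic.*
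2. *Each has infinitely many inequivalent fibrations. They are exactly the following, where $0<\mu<\nu$ are coprime:*
$$X(c,d):\quad (c_0d_0),\quad \big((c\nu)_{c\mu}(d\nu)_{d(\nu-\mu)}\big);$$
$$Y(c,d):\quad (\ast_0c_0d_0),\quad \big(\ast_1(c\nu)_{c\mu}(d\nu)_{d(\nu-\mu)}\big).$$
3. *Those with $c\neq d$ are exactly the bad Seifert orbifolds. Those with $c=d$ are exactly the orbifolds with geometry $\mathbb S^2\times\mathbb R$ that have inequivalent Seifert fibrations.*

For $c=d$, putting $n=d\nu$ and $m=d\mu$ gives the form stated in [MMS], with $d=\gcd(n,m)$.

### Previous work

The table in Theorem 1 is due to Conway, Delgado Friedrichs, Huson and Thurston [CDHT]. They used computer-calculated invariants and also treated non-orientable orbifolds. Building on their work, Ratcliffe and Tschantz [RT] described all geometric fibrations of flat 3-orbifolds. Farkas [F] classified the space groups of $\mathbb S^2\times\mathbb R$. The case $X(1,1)=S^2\times S^1$ of Theorem 2 is classical; see [GL]. The spherical case, which we do not treat, is solved in [MS].

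The simplest complete proof of Theorems 1 and 2 known to me is that of [MMS, §§4–6]. It builds a model of each fibration from a presentation of $\pi_1(B)$. It obtains lines 4–7 by matrix computations with four space groups, and separates the flat cases by drawing singular sets. For $\mathbb S^2\times\mathbb R$ it lists all fibrations, in fourteen families. It then distinguishes them by maximal abelian normal subgroups, underlying manifolds and singular graphs.

### What is new

The contribution is the proof, which has two new steps.

- In §3.3 we read three integers off each symbol. A change of fibration can only permute them, and this forces lines 4–7. No diffeomorphism has to be constructed.
- In §4 we compare two arbitrary fibrations of the same orbifold directly. We do not enumerate the spherical bases or the fibrations over them, and we compute no underlying manifolds or singular graphs.

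Lemma 3 is a standard Chern–Weil argument. The reduction to small point groups in §3.1 and the easy case in §3.2 follow [CDHT] and [MMS], and are reproved here. The transverse 2-orbifold of §4 is the analogue of the co-Seifert fibre of [RT].

## 2. Background and product models

We use orbifold covering theory, orbifold de Rham and Chern–Weil theory, and the classical descriptions of 2-orbifolds and wallpaper groups. We also use three standard results, which are background in [MMS] as well.

**(S1)** (Bonahon–Siebenmann [BS].) Two fibrations are equivalent if and only if they have the same Euler number and some diffeomorphism of the bases matches their local and boundary invariants. A set of invariants occurs if and only if
$$e+\sum_{\text{cones}}\frac mn+\frac12\sum_{\text{corners}}\frac mn+\frac12\sum\xi\ \in\ \mathbb Z.\tag{1}$$

**(S2)** (See Dunbar [D].) The total space of a Seifert fibration is flat, has geometry $\mathbb S^2\times\mathbb R$, or is bad, if and only if $e=0$ and $B$ is respectively flat, spherical, or bad.

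**(S3)** (Bieberbach; see [R, §7.5].) The translations in a crystallographic group form a lattice of finite index. Every isomorphism of crystallographic groups is conjugation by an affine map.

**Lemma 3.** *Let $f:\mathcal O\to B$ have $e=0$, and write $B=\widetilde B/G$, where $\widetilde B$ is the universal orbifold cover. Then $\mathcal O=(\widetilde B\times\mathbb R)/\Gamma$, where $\Gamma\subset G\times\operatorname{Isom}(\mathbb R)$ projects onto $G$ with kernel the integer translations of $\mathbb R$. The fibres are the images of the lines $\{x\}\times\mathbb R$.*

*Proof.* Choose a Riemannian metric on $\mathcal O$. In each local model, parametrise the circles by $\mathbb R/\mathbb Z$, proportionally to arc length. This makes $f$ an orbifold circle bundle with structure group $O(2)$. Choose a connection form $\omega$ by a partition of unity.

As $\mathcal O$ is oriented, local orientations of the fibres correspond to local orientations of $B$. So the curvature $\Omega$ is a 2-form on $B$ twisted by the orientation character. The Chern–Weil formula gives $\int_B\Omega=\pm e=0$. (See [KL, §3.3]; for non-orientable $B$, pass to the orientation cover, which doubles both sides.) By de Rham's theorem and Poincaré duality [Sa], $\Omega=d\eta$ for a twisted 1-form $\eta$. Hence $\omega-f^*\eta$ is a flat connection.

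Its holonomy $G\to\operatorname{Isom}(\mathbb R/\mathbb Z)$ identifies $\mathcal O$ with $(\widetilde B\times\mathbb R/\mathbb Z)/G$. Let $\Gamma$ consist of the pairs $(g,h)$ such that $h\in\operatorname{Isom}(\mathbb R)$ lifts the holonomy of $g$. ∎

Conversely, a fibration of this form has $e=0$, since the horizontal slices define a flat connection.

## 3. Proof of Theorem 1

### 3.1 Reduction to point groups of order 2 and 4

Let $\Gamma$ be an orientation-preserving space group, with translation lattice $\Lambda$ and point group $P\subset SO(3)$. Let $L$ be a $P$-invariant line through $0$ containing a nonzero vector of $\Lambda$. Take $L$ vertical, and rescale heights so that $\Lambda\cap L=\mathbb Z$. The elements of $\Gamma$ then have the form
$$(p,z)\mapsto(g(p),\ \pm z+h),\qquad p\in\mathbb R^2,$$
with sign $+$ exactly when $g$ preserves orientation.

The maps $g$ form a wallpaper group $G$. Its translation lattice is the projection of $\Lambda$, and its point group is isomorphic to $P$. The lifts of a given $g$ differ by integer changes of $h$. Thus the vertical lines give a Seifert fibration
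$$\mathbb R^3/\Gamma=(\mathbb R^2\times\mathbb R/\mathbb Z)/G\longrightarrow\mathbb R^2/G,$$
which we call *linear*.

Let $f,f'$ be fibrations of a flat orbifold $\mathcal O$. By (S2) and Lemma 3, they are linear in presentations $\mathcal O=\mathbb R^3/\Gamma$ and $\mathcal O=\mathbb R^3/\Gamma'$. The identity of $\mathcal O$ lifts to a diffeomorphism $\Phi$ of $\mathbb R^3$ conjugating $\Gamma$ to $\Gamma'$. By (S3), an affine map $A$ induces the same isomorphism. The function $|\Phi-A|$ is $\Gamma$-invariant, hence bounded, so $A$ and $\Phi$ have the same degree. Therefore $A$ induces an orientation-preserving diffeomorphism of $\mathcal O$, which pulls $f'$ back to a linear fibration of $\mathbb R^3/\Gamma$.

So *$\mathcal O$ determines $\Gamma$ up to affine conjugacy, and every fibration of $\mathcal O$ is equivalent to a linear fibration of $\mathbb R^3/\Gamma$.*

If $P$ contains a rotation of order greater than 2, it has at most one invariant line, so the fibration is unique. If $P$ is trivial, the base is always a torus, and the fibration is unique by (S1).

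Otherwise all nontrivial elements of $P$ are half-turns. They commute, so their axes are perpendicular and $|P|\in\{2,4\}$. The axis of a half-turn $r\in P$ is $P$-invariant. It contains $v+rv$ for every $v\in\Lambda$, and these vectors are not all zero. Hence *each half-turn $r\in P$ gives a linear fibration $f_r$ along its axis.*

### 3.2 The case $|P|=2$

The point group of $G$ is generated by a half-turn or a reflection. The base is $2222$ in the first case, and $\ast\ast$, $\ast\times$ or $\times\times$ in the second. By (1), the possible symbols are exactly the seven in lines 1–3.

The total space has one singular circle for each $2_0$, and $2-\xi$ for each $\ast_\xi$. This gives $4$, $2$ and $0$ circles in lines 1, 2 and 3 respectively. So all fibrations of $\mathcal O$ lie in one line.

The fibration $f_r$ has base $2222$, so it is the first entry of that line. Therefore all symbols in a line have the same oriented total space.

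### 3.3 The case $|P|=4$

The only invariant lines are now the axes of the three half-turns $r\in P$. So the three $f_r$ are the only linear fibrations.

An *$r$-axis* is the fixed line of a rotation in $\Gamma$ with linear part $r$; screw motions do not count. Let $N(r)$ be the number of $\Lambda$-orbits of $r$-axes. We call the multiset of the three numbers $N(r)$ the *census* of $\mathcal O$. By §3.1 it is a diffeomorphism invariant. We call $N(r)$ the *mark* of the fibration $f_r$.

Both can be read off the symbol of a fibration by the following two rules.

**Vertical axes.** A half-turn of $G$ with local invariant $m/2$ has lifts with $h\in m/2+\mathbb Z$. So a vertical axis lies over its centre exactly when $m=0$. A point of $B$ with local group of order $s$ is covered by $4/s$ translation classes of points of $\mathbb R^2$. Hence:

> Each cone point $2_0$ contributes two orbits of vertical axes, and each corner $2_0$ contributes one.

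**Horizontal axes.** These lie over the mirror lines of $G$. The lifts of the reflection in a mirror $\ell$ are all half-turns. Their axes are the lines over $\ell$ at the heights in one coset of $\frac12\mathbb Z$.

Let $u$ be a shortest translation of $G$ along $\ell$. The elements of $\Lambda$ that preserve $\ell\times\mathbb R$ are generated by the unit vertical translation and a lift of $u$. Suppose $u$ is a product of two half-turns with local invariants $a/2$ and $b/2$. Then its lifts shift heights by $(a+b)/2$ modulo 1. Hence:

> The translation class of such a mirror contributes $2-|a-b|$ orbits of axes parallel to it.

The point group of $G$ is $\{\operatorname{diag}(\pm1,\pm1)\}$, so $B$ is $\ast2222$, $2{\ast}22$, $22\ast$ or $22\times$. We apply the rules to each, after rescaling the horizontal coordinates. In each triple the mark comes first. Relation (1) determines $\xi$, so we omit it here.

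**Symbol $\ast2_a2_b2_c2_d$.** By (1), $a+b+c+d$ is even. The group $G$ is generated by the reflections in the sides of the unit square. The four sides represent the translation classes of mirrors. For each side, $u$ is the product of the half-turns about its ends. The triple is
$$(4-a-b-c-d;\ \ 4-2|a-b|,\ \ 4-2|b-c|).$$

**Symbol $2_a{\ast}2_b2_c$.** By (1), $b=c$. The group $G$ contains the preceding group with index 2, and is obtained by adding the half-turn about the centre of the square. Parallel mirrors are now equivalent under multiples of the translation $(1,1)$, and $u$ is as before. The triple is
$$(4-2a-2b;\ \ 2,\ \ 2).$$

**Symbol $2_a2_b\ast$.** The group $G$ is generated by the reflection in $y=0$ and the half-turns about $(0,\frac12)$ and $(1,\frac12)$. Its translation lattice is $2\mathbb Z^2$. The mirrors are the lines $y\in\mathbb Z$, which form two translation classes, and $u$ is the product of the two half-turns. The triple is
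$$(4-2a-2b;\ \ 4-2|a-b|,\ \ 0).$$

**Symbol $2_a2_b\times$.** By (1), $a=b$. There are no mirrors, so the triple is
$$(4-4a;\ \ 0,\ \ 0).$$

Substituting $0$ and $1$ gives $4+4+3+2=13$ symbols, up to symmetries of the base. We sort them by census, with marks in square brackets.

| Census | Symbols and marks |
|---|---|
| $4,4,0$ | $(2_02_0\ast_0)$ [4], $(\ast_02_12_12_12_1)$ [0] |
| $2,2,0$ | $(2_02_1\ast_1)$ [2], $(2_1\ast_02_12_1)$ [0] |
| $4,0,0$ | $(2_12_1\ast_0)$ [0], $(2_02_0\times)$ [4] |
| $4,2,2$ | $(2_0\ast_02_02_0)$ [4], $(\ast_12_02_02_12_1)$ [2] |
| $4,4,4$ | $(\ast_02_02_02_02_0)$ [4] |
| $0,0,0$ | $(2_12_1\times)$ [0] |
| $2,2,2$ | $(\ast_12_02_12_02_1)$ [2], $(2_1\ast_12_02_0)$ [2], $(2_0\ast_12_12_1)$ [2] |

Every number in the census of $\mathcal O$ is the mark of one of its fibrations $f_r$. In each of the first six rows, the mark determines the symbol. So an orbifold with one of these censuses carries all the symbols in that row, and no others. By (S1), each of these rows describes exactly one oriented orbifold. The first four rows are lines 4–7 of Theorem 1, and the next two have unique fibrations.

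It remains to show that the three symbols in the last row have non-isomorphic groups $\Gamma$. Each of their total spaces then has a unique fibration.

The group $\Gamma$ contains a Klein four-group exactly when the symbol has a corner $2_0$. Indeed, such a subgroup fixes a point and maps isomorphically onto $P$, so it has a vertical axis over a corner. Conversely, a vertical axis over a corner meets the horizontal axes over the adjacent mirrors. This separates the third symbol from the first two.

For the first symbol, $G$ is generated by reflections, all of whose lifts are involutions. So $\Gamma$ is generated by involutions. For the second, the cone point is $2_1$, so every involution of $\Gamma$ projects to a reflection or to a half-turn about a corner. These lie in the index 2 reflection subgroup of $G$, so $\Gamma$ is not generated by involutions. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

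### 4.1 The transverse 2-orbifold

Let $\mathcal O$ be bad or have geometry $\mathbb S^2\times\mathbb R$. By (S2), Lemma 3 applies to any fibration of $\mathcal O$, and $G$ is finite.

- If $B$ is spherical, take $\widetilde B=\mathbb S^2$ and $G\subset O(3)$.
- If $B$ is bad, it is a sphere $S(c,d)$ with $c\ne d$, or its quotient by $\theta\mapsto-\theta$. So take $\widetilde B=S(p,q)$ with $p\neq q$, and $G$ consisting of maps $(\theta,\varphi)\mapsto(\pm\theta+a,\varphi)$.

Let $K$ and $\Delta$ be the kernel and image of $\Gamma\to\operatorname{Isom}(\mathbb R)$. The group $K$ is finite and preserves the orientation of $\widetilde B$. Hence $F=\widetilde B/K$ is a sphere with at most three cone points.

The group $\Delta$ contains the integer translations with finite index. After an affine change of coordinate, it is therefore $\langle\tau\rangle$ or $\langle\tau,\sigma\rangle$, where
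$$\tau(t)=t+1,\qquad\sigma(t)=-t.$$
The quotient $\Delta=\Gamma/K$ acts on $F$ by a homomorphism $\rho$ with finite image. The map $\rho(\delta)$ reverses orientation exactly when $\delta$ does. We have
$$\mathcal O=(F\times\mathbb R)/\Delta,$$
fibred by the images of the lines $\{x\}\times\mathbb R$. We call such a presentation, with $\pi_1(F)$ finite, a *model*.

**Lemma 4.** *Let $(F,\Delta,\rho)$ and $(F',\Delta',\rho')$ be models of diffeomorphic orbifolds. After an affine change of coordinate on $\mathbb R$, we have $\Delta=\Delta'$, and there is a $\Delta$-equivariant diffeomorphism $F\times\mathbb R\to F'\times\mathbb R$. It induces a $\Delta$-equivariant bijection between the cone points of $F$ and $F'$ that preserves their orders.*

*Proof.* Neither $\mathbb Z$ nor the infinite dihedral group has a nontrivial finite normal subgroup. So the exact sequence
$$1\to\pi_1(F)\to\pi_1(\mathcal O)\to\Delta\to1$$
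shows that $\pi_1(F)$ is the largest finite normal subgroup of $\pi_1(\mathcal O)$. A diffeomorphism therefore lifts to the covers $F\times\mathbb R$ and $F'\times\mathbb R$. It induces an isomorphism $\Delta\to\Delta'$, which is an affine conjugation by (S3). Finally, the cone points of $F$ correspond to the singular lines of $F\times\mathbb R$. ∎

### 4.2 Axial models

Call a model *axial* if $F=S(c,d)$ and every $\rho(\delta)$ has the form $(\theta,\varphi)\mapsto(\pm\theta+a,\varphi)$. The models obtained above from bad bases are axial, with $c\ne d$.

**Lemma 5.** *The total space of an axial model is $X(c,d)$ if $\Delta=\langle\tau\rangle$, and $Y(c,d)$ otherwise. The symbols of these models are exactly those listed in Theorem 2(2).*

*Proof.* We have $\rho(\tau)(\theta,\varphi)=(\theta+\alpha,\varphi)$, where $\alpha$ may be any rational number. If $\sigma\in\Delta$, choose the origin of longitude so that $\rho(\sigma)(\theta,\varphi)=(-\theta,\varphi)$. The diffeomorphism
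$$(\theta,\varphi,t)\mapsto(\theta-\alpha t,\varphi,t)$$
commutes with $\sigma$ and conjugates the action of $\tau$ to the one with $\alpha=0$. This proves the first claim.

Write $\alpha=j/\nu$ in lowest terms, with $\nu\ge1$. Choose $0\le\mu<\nu$ with $\mu j\equiv-1\pmod\nu$. As $j$ varies, $\mu$ runs through all residues prime to $\nu$.

Suppose $\Delta=\langle\tau\rangle$. The base is $S(c\nu,d\nu)$ and the generic fibre is $\mathbb R/\nu\mathbb Z$. The element $\tau^{-\mu}$ increases $\theta$ by $1/\nu$ and shifts the fibre by $-\mu/\nu$ of its length. The two poles see this rotation in opposite senses. So, with the direction of $\theta$ chosen to fit the orientation, the local invariants are $\mu/\nu$ and $-\mu/\nu$ modulo 1. These give the listed symbols, with $(c_0d_0)$ for $\nu=1$.

Adding $\sigma$ turns the base into a disc, and the cone points into corners with the same local invariants. Relation (1) gives $\xi=0$ if $\nu=1$, and $\xi=1$ otherwise. ∎

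### 4.3 All other models are rigid

**Lemma 6.** *Let $f,f'$ be fibrations of an orbifold $\mathcal O$ with geometry $\mathbb S^2\times\mathbb R$. Either their models from §4.1 are both axial, or $f$ and $f'$ are equivalent.*

*Proof.* Apply Lemma 4. The orbifold $F=\mathbb S^2/K$ is the round sphere, a football $S(d,d)$ with $d\geq2$, or the double of a spherical triangle. The same holds for $F'$. In each case the bijection of cone points is induced by an isometry; in the last case, this is because spherical triangles with equal angles are congruent. So we may assume that $F=F'$, and that $\rho,\rho':\Delta\to\operatorname{Isom}(F)$ permute the cone points in the same way.

If an isometry $k$ conjugates $\rho$ to $\rho'$, then $f$ and $f'$ are equivalent. Indeed, $k\times\mathrm{id}$ descends to a diffeomorphism carrying $f$ to $f'$. If it reverses orientation, precompose it with the map induced by $(-I,\mathrm{id})\in O(3)\times\operatorname{Isom}(\mathbb R)$. This element commutes with $\Gamma$, preserves the vertical fibration and reverses orientation.

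*Case 1: $F$ has three cone points.* For each $\delta$, the isometry $\rho'(\delta)^{-1}\rho(\delta)$ preserves orientation and fixes three points. It is a conformal automorphism of the underlying sphere, so it is the identity. Thus $\rho=\rho'$.

In the remaining cases $F=S(d,d)$. Its isometry group is $O(3)$ if $d=1$, and consists of the maps $(\theta,\varphi)\mapsto(\pm\theta+a,\pm\varphi)$ if $d\ge2$.

*Case 2: $\Delta=\langle\tau\rangle$.* If $\tau$ fixes every cone point, then $\rho(\tau)$ and $\rho'(\tau)$ are rotations and both models are axial. This includes $d=1$, where we may choose the poles freely. Otherwise both maps have the form $(\theta,\varphi)\mapsto(a-\theta,-\varphi)$, and any two such maps are conjugate by a rotation.

*Case 3: $\Delta=\langle\tau,\sigma\rangle$.* This group is generated by the reflections $\sigma_0=\sigma$ and $\sigma_1=\tau\sigma$. Each acts on $F$ as an orientation-reversing isometric involution. There are three types:

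- (a) a reflection fixing every cone point;
- (b) the equatorial reflection $(\theta,\varphi)\mapsto(\theta,-\varphi)$, when $d\ge2$;
- (c) the antipodal map $(\theta,\varphi)\mapsto(\theta+\frac12,-\varphi)$.

Each type is one conjugacy class in $\operatorname{Isom}(F)$, and the maps (b) and (c) are central.

The type of $\rho(\sigma_i)$ is (c) exactly when $\sigma_i$ has no fixed point in $F\times\mathbb R$. Types (a) and (b) are distinguished by their action on cone points. By Lemma 4, $\rho(\sigma_i)$ and $\rho'(\sigma_i)$ therefore have the same type.

If both generators have type (a), both models are axial. When $d=1$, take as poles two antipodal points common to the two mirror circles. Otherwise one generator has the same central image under $\rho$ and $\rho'$. An isometry conjugating the two images of the other generator then conjugates $\rho$ to $\rho'$. ∎

### 4.4 Conclusion

By Lemma 4, the total space determines the group $\Delta$ and the cone orders of $F$. This proves part 1 of Theorem 2.

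By Lemma 5, $X(c,d)$ and $Y(c,d)$ carry all the listed fibrations. Different values of $\nu$ give different bases, so infinitely many of these are inequivalent. By (S2), the orbifolds are bad when $c\neq d$, and have geometry $\mathbb S^2\times\mathbb R$ when $c=d$.

Conversely, every fibration of a bad orbifold has an axial model. Suppose instead that $\mathcal O$ has geometry $\mathbb S^2\times\mathbb R$ and has two inequivalent fibrations. Then each of its fibrations is inequivalent to some other one, so it has an axial model by Lemma 6. In both cases, Lemma 5 and part 1 show that $\mathcal O$ is one of the $X(c,d)$ or $Y(c,d)$, and that all its fibrations are in the corresponding list. This proves parts 2 and 3. ∎
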